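\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\str}{\operatorname{star}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Des}{\operatorname{Des}}

\begin{document}
\title{Lattice-free lower bounds for the signature of a toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Reiner identified the alternating sum $\sigma$ of the $h$-vector
of a simple $2n$-polytope with the signature of a toric variety, and gave
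lattice-dependent lower bounds for $(-1)^n\sigma$ when every ray of the
normal fan has a pointed convex star. We prove a bound that needs neither a
lattice nor a polytope, and needs convexity only locally. In any flag
complete simplicial fan, $(-1)^n\sigma$ is at least the number of rays in any
well-separated family of rays whose stars are pointed and near which the fan
is locally convex.

In particular, one pointed star makes the Charney--Davis inequality strict
for a locally convex fan. The resulting bound is sharp in dimensions two and
four. The proof uses twisted signatures of finite covers of the real
moment-angle manifold, together with Choi's vanishing theorem for
$L^2$-Betti numbers.
\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a simple polytope of even dimension $d=2n\geq2$, with $f_i(P)$
faces of dimension $i$, and let $\Delta$ be its normal fan. Charney and Davis
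\cite{CD} conjectured that the integer
\[
\sigma(P)=\sum_{i=0}^d(-2)^if_i(P)=\sum_{i=0}^d(-1)^ih_i(P)
\]
satisfies $(-1)^n\sigma(P)\geq0$ whenever $\Delta$ is \textit{flag}, that is,
whenever rays that pairwise span cones jointly span a cone. Leung and Reiner
\cite{LR} showed that for rational $P$ this integer is the signature of the
toric variety $X_\Delta$. More generally, for any complete simplicial fan in
$\R^d$, the number $\sigma(\Delta)=\sum_{\tau\in\Delta}(-2)^{d-\dim\tau}$ is
the signature of the intersection form on the cohomology of the fan
\cite{BR,MW}.

Write $\str(v)$ for the union of the cones containing a ray $v$. Following
\cite{LR}, call $\Delta$ \textit{locally convex} if all these stars are
convex, and \textit{locally pointed convex} if moreover none contains a line.
The main theorem of \cite{LR} states, for rational $P$, that
$(-1)^n\sigma(P)\geq0$ in the first case and that
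\begin{equation}\label{LRbound}
(-1)^n\sigma(P)\geq\frac{f_{d-1}(P)}{3\,m(P)^{d-1}}
\end{equation}
in the second. Here $m(P)$ is the least common multiple of the lattice
indices of the maximal cones.

Non-negativity is now known for all flag spheres. This is due to Davis and
Okun \cite{DO} for $d=4$ and to Choi \cite{Choi} in general. Choi also proves
Gal's stronger conjecture \cite{Gal}, and determines the cases of equality for
$d=4$. Less is known about positive lower bounds. The bound \eqref{LRbound}
has no meaning for irrational $P$, and it deteriorates as the singularities
grow. Moreover its proof uses a form of the Hirzebruch formula that fails for
singular $X_\Delta$; see Section~\ref{relation}.

Our bound is expressed through the graph of $\Delta$, in which two rays are
adjacent if they span a cone. Call a ray $v$ \textit{pointed} if
\begin{enumerate}
\item[$\bullet$] $\str(u)$ is convex for every ray $u$ at distance at most
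$2$ from $v$, and
\item[$\bullet$] $\str(v)$ contains no line.
\end{enumerate}
Let $\nu(\Delta)$ be the largest size of a set of pointed rays whose pairwise
distances are at least $4$.

\begin{theorem}\label{main}
Let $\Delta$ be a flag complete simplicial fan in $\R^{2n}$, not necessarily
rational or polytopal. Then
\[
(-1)^n\sigma(\Delta)\geq\nu(\Delta).
\]
\end{theorem}

Recall that a polytope is \textit{non-acute} if all angles of its
two-dimensional faces are at least $\pi/2$.

\begin{corollary}\label{polytopes}
Let $P$ be any simple polytope of dimension $d=2n$, with normal fan $\Delta$.
\begin{enumerate}
\item[(i)] If $\Delta$ is locally convex and the star of at least one ray
contains no line, then $(-1)^n\sigma(P)\geq1$.
\item[(ii)] If $\Delta$ is locally pointed convex and no facet of $P$ meets
more than $D$ others, then $(-1)^n\sigma(P)\geq f_{d-1}(P)/D^3$.
\item[(iii)] If $P$ is non-acute and some facet makes obtuse dihedral angles
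with all of its neighbors, then $(-1)^n\sigma(P)\geq1$.
\end{enumerate}
\end{corollary}

For a polygon, $-\sigma(P)$ is the number of sides minus four, so pentagons
attain the bound in (i). Section~\ref{examples} shows that it is also
attained for $d=4$, by a fan all of whose rays are pointed. It further gives
fans in every even dimension on which $\nu$ and $(-1)^n\sigma$ tend to
infinity at the same rate. We do not know whether $D^3$ in (ii) can be
replaced by a function of $d$ alone.

The proof takes place on the real moment-angle manifold of $\Delta$. For each
pointed ray we map a finite cover of this manifold, with nonzero degree, to a
product of $n$ surfaces, in such a way that the map is trivial on fundamental
groups away from that ray. Its degree is a twisted signature, which forces
$L^2$-homology to appear near the ray. An integrality theorem then shows that
each ray contributes at least $1$.

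The closest precedents for these maps are Gaifullin's domination theorems
for fine triangulations \cite{Gai1} and for graph-associahedra \cite{Gai2}.
The use of flat bundles over products of surfaces to bound homology from
below goes back to Gromov \cite{Gromov}, who builds on Atiyah, Lusztig and
Meyer \cite{Atiyah,Lusztig,Meyer}.

\section{The alternating sum as an $L^2$-Betti number}\label{L2}

We first fix notation for Davis's basic construction; see \cite{Davis} for
this and for the facts about Coxeter groups used below. Homology has rational
coefficients unless others are shown. Simplicial complexes are finite and
contain the empty face. A complete simplicial fan in $\R^d$ is regarded as a
simplicial complex on its rays; it is a PL $(d-1)$-sphere.

Let $L$ be a simplicial complex on $V$, and let $L_U$ be the subcomplex
induced on $U\subseteq V$. Put
\[
K=K(L)=\{t\in[0,1]^V:\operatorname{supp}t\in L\},\qquad
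K^U=\{t\in K: t_u=1\text{ for some }u\in U\}.
\]
Then $K$ is a cone on $\partial K=K^V$, which we identify radially with $|L|$.
Since $K^U$ deformation retracts to $|L_U|$, we have
$H_i(K,K^U)=\tilde H_{i-1}(L_U)$. A reduced cycle $z=\sum z_\tau\tau$ of $L$
corresponds to the cycle $c(z)=\sum z_\tau[0,1]^\tau$ of $(K,\partial K)$.

Let $G$ be a group generated by a family of involutions indexed by $V$, and
let $G_T$ be the subgroup generated by $T\subseteq V$. Define
\[
\UU(G,L)=(G\times K)/\!\sim,\qquad (g,t)\sim(gu,t)\ \text{ whenever }t_u=1.
\]
This space is a union of \textit{chambers} $gK$, and is triangulated as the
order complex of the poset of pairs $(gG_T,T)$ with $T\in L$. Let $|g|$ be
the least $r$ such that $g\in G_{S_1}\cdots G_{S_r}$ for some faces $S_i$ of
$L$, and define the \textit{balls}
\[
B_r(g)=\bigcup_{|h|\leq r}ghK .
\]
Call $G$ \textit{signed} if there is a character $\varepsilon$ sending every
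generator to $-1$. If $G$ is finite and signed, then
$z_G=\sum_g\varepsilon(g)\,g\,c(z)$ is a cycle of $\UU(G,L)$.

For flag $L$, let $W_L$ be the right-angled Coxeter group on $V$ in which
adjacent vertices commute. It is signed and residually finite, and its
commutator subgroup is torsion-free of finite index. It acts properly and
cocompactly on the CAT(0) complex $\Sigma_L=\UU(W_L,L)$, which is a PL
manifold if $L$ is a PL sphere.

Now let $\Delta$ be as in Theorem~\ref{main}, and put $W=W_\Delta$. For a
proper cocompact $W$-CW pair $(X,Y)$, let $b_i^{(2)}(X,Y)$ denote its
$L^2$-Betti numbers with respect to $W$. We use three known results.

\begin{theorem}[Choi {\cite[Theorem 1.1]{Choi}}]\label{choi}
$b_i^{(2)}(\Sigma_\Delta)=0$ for $i\neq n$.
\end{theorem}

The $L^2$-Euler characteristic of $\Sigma_\Delta$ is
$\sum_\tau(-\frac12)^{\dim\tau}=2^{-d}\sigma(\Delta)$, where $\tau$ runs over
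the cones. Therefore
\begin{equation}\label{betti}
(-1)^n\sigma(\Delta)=2^d\,b_n^{(2)}(\Sigma_\Delta).
\end{equation}

\begin{theorem}[Linnell--Okun--Schick \cite{LOS}]\label{atiyah}
The kernel of every matrix over $\Q W$ has von Neumann dimension in
$2^{-d}\Z$. Hence all $b_i^{(2)}(X,Y)$ lie in $2^{-d}\Z$.
\end{theorem}

\begin{theorem}[L\"uck \cite{Luck}, Boschheidgen--Jaikin-Zapirain
\cite{BJ}]\label{approx}
Let $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ be torsion-free normal
subgroups of finite index in $W$ with trivial intersection. For every
finite-dimensional $\Q\Lambda_0$-module $E$,
\[
\lim_{j\to\infty}
\frac{\dim H_i(X/\Lambda_j,Y/\Lambda_j;E)}{[W:\Lambda_j]}
=\dim E\cdot b_i^{(2)}(X,Y).
\]
\end{theorem}

\noindent Indeed, L\"uck's approximation theorem identifies the limit with an
$L^2$-Betti number of the free $\Q\Lambda_0$-complex $C_*(X,Y)\otimes E$. By
\cite[Theorem 1.1]{BJ}, which applies to residually finite groups, twisting
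by $E$ multiplies the von Neumann rank of each boundary matrix by $\dim E$.

\section{Lower bounds derived from twisted signatures}\label{bounds}

In this section we deduce Theorem~\ref{main} from a statement about Coxeter
groups, whose proof occupies Section~\ref{unfolding}.

A \textit{virtual map} from a flag complex $L$ to a flag complex $L'$ is a
homomorphism $\phi:\Lambda\to W_{L'}$ that is defined on a subgroup $\Lambda$
of finite index in $W_L$ and preserves $\varepsilon$. Since the action on
$\Sigma_L$ is proper,
\[
H_{i+1}(W_L;\Q_\varepsilon)=H_{i+1}(K,\partial K)=\tilde H_i(L).
\]
Thus transfer to $\Lambda$ followed by $\phi_*$ gives a map
$\phi_!:\tilde H_i(L)\to\tilde H_i(L')$. A simplicial map defines a virtual
map, and $\phi_!$ is then the usual induced map. If $\phi$ is surjective and
$\psi$ is a virtual map from $L'$, then $(\psi\phi)_!=\psi_!\phi_!$ by
naturality of the transfer. Say that $\phi$ is \textit{finite on} a set $T$
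of vertices if $\phi(\Lambda\cap w(W_L)_Tw^{-1})$ is finite for all
$w\in W_L$.

\begin{theorem}\label{key}
Let $v$ be a pointed ray of $\Delta$, and let $Z$ be the set of rays that are
neither equal nor adjacent to $v$. For every flag triangulation $\Gamma$ of
$S^{d-1}$ there is a virtual map $\psi$ from $\Delta$ to $\Gamma$ that is
finite on $Z$ and satisfies $\psi_![\Delta]\neq0$.
\end{theorem}

We apply this to the join $\Gamma$ of $n$ copies of a long cycle. The
quotient of $\Sigma_\Gamma$ by $[W_\Gamma,W_\Gamma]$ is then $F^n$, where $F$
is a closed oriented surface of large genus. Such a surface carries a local
system $E_0$ of rational symplectic vector spaces whose twisted signature
$s=\sign(F;E_0)$ is nonzero \cite{Atiyah,Meyer}. Let $E$ be the exterior
tensor product of $n$ copies of $E_0$. For a compact oriented $d$-manifold
$M$ with a map to $F^n$, the intersection form on $H_n(M;E)$ is symmetric,
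and we write $\sign(M;E)$ for its signature. The following is a special case
of the twisted signature theorem \cite{Atiyah,Lusztig,Meyer}.

\begin{lemma}\label{degree}
If $M$ is a closed oriented PL $d$-manifold and $f:M\to F^n$ is a map, then
$|\sign(M;E)|=|s^n\deg f|$.
\end{lemma}

\begin{proof}
Both the signature and the degree are bordism invariants. Rationally, the PL
bordism of $F^n$ is spanned by products $Y\times Y_1\times\cdots\times Y_n$,
where $Y$ maps to a point and $Y_i$ is a point, a circle, or all of $F$ in
the $i$th factor. Twisted signatures are multiplicative, up to a sign that
depends only on dimensions. A circle contributes zero, and so does a point,
because a symplectic form is hyperbolic. Only $F^n$ itself remains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{key}]
Choose $\nu(\Delta)$ pointed rays at pairwise distance at least $4$. For each
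chosen ray $v$, take $\psi_v$ as in Theorem~\ref{key}. Choose subgroups
$\Lambda_j$ as in Theorem~\ref{approx}, with $\Lambda_0$ contained in $[W,W]$
and in every $\psi_v^{-1}[W_\Gamma,W_\Gamma]$. Each
$M_j=\Sigma_\Delta/\Lambda_j$ is a closed oriented PL manifold, whose
fundamental class is the transfer of $[\Delta]$.

Fix $v$. Then $\psi_v$ induces a map $M_0\to F^n$ of nonzero degree, and
Lemma~\ref{degree} gives
\begin{equation}\label{growth}
|\sign(M_j;E)|\geq[\Lambda_0:\Lambda_j].
\end{equation}

We localize this signature. Let $U$ consist of $v$ and its neighbors. The
$W$-invariant function $\mu(g,t)=\max_{u\in U}t_u$ on $\Sigma_\Delta$ is
linear on simplices, with values $0$ and $1$ at vertices. Hence
\[
X_v=\{\mu\geq\tfrac12\}\qquad\text{and}\qquad X'_v=\{\mu\leq\tfrac12\}
\]
are PL submanifolds with common boundary. The second retracts equivariantly
by deformation to $\{\mu=0\}$. The components of that set are the
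contractible complexes $w\Sigma_{\Delta_Z}$, with stabilizers $wW_Zw^{-1}$.
Since $\psi_v$ is finite on $Z$ and $\pi_1(F^n)$ is torsion-free, $E$ is
constant on each component of $X'_v/\Lambda_j$. The form on the fiber of $E$
is isomorphic to its negative, so $\sign(X'_v/\Lambda_j;E)=0$. Novikov
additivity now gives
\begin{equation}\label{local}
\sign(X_v/\Lambda_j;E)=\sign(M_j;E).
\end{equation}

Let $r_{v,j}(E)$ be the rank of
\[
H_n(X_v/\Lambda_j;E)\longrightarrow
H_n(X_v/\Lambda_j,\partial X_v/\Lambda_j;E),
\]
which is the rank of the intersection form. By the long exact sequence, it is
a fixed integral linear combination of the Betti numbers of the manifold, its
boundary, and the pair. Let $\rho_v$ be the same combination of the
$L^2$-Betti numbers of $X_v$, $\partial X_v$ and $(X_v,\partial X_v)$.
Theorem~\ref{approx} gives
\[
\frac{r_{v,j}(E)}{[W:\Lambda_j]}\to\dim E\cdot\rho_v,\qquad
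\frac{r_{v,j}(\Q)}{[W:\Lambda_j]}\to\rho_v .
\]
By \eqref{growth} and \eqref{local} the first limit is positive. So
$\rho_v>0$, and Theorem~\ref{atiyah} improves this to $\rho_v\geq2^{-d}$.

Finally, the sets $U$ belonging to distinct chosen rays are disjoint and
joined by no edge. Hence the manifolds $X_v$ are disjoint, and the composite
\[
\bigoplus_vH_n(X_v/\Lambda_j)\to H_n(M_j)\to
\bigoplus_vH_n(X_v/\Lambda_j,\partial X_v/\Lambda_j)
\]
is block diagonal. Thus $\sum_vr_{v,j}(\Q)\leq\dim H_n(M_j)$. In the limit,
\[
2^{-d}\nu(\Delta)\leq\sum_v\rho_v\leq b_n^{(2)}(\Sigma_\Delta),
\]
and \eqref{betti} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{polytopes}]
Locally convex fans are flag \cite[Proposition 5.3]{LR}, which gives (i). In
(ii) every ray is pointed, and at most $1+D+D(D-1)+D(D-1)^2\leq D^3$ rays lie
within distance $3$ of a given one, since $D\geq2$. So a greedy choice gives
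$\nu(\Delta)\geq f_{d-1}(P)/D^3$. In (iii) the fan is locally convex by
\cite[Proposition 4.1]{LR}. The normal $v$ of the given facet has positive
inner product with every nonzero vector of $\str(v)$, so (i) applies.
\end{proof}

\section{Unfolding around a pointed ray}\label{unfolding}

Here we prove Theorem~\ref{key}, apart from two lemmas about finite
$2$-groups that are proved in the Appendix. Put $k=d-1$, an odd number. The
virtual map will come from two applications of one construction, a standard
way of passing to a subgroup of finite index in a right-angled Coxeter group.

Let $L$ be a flag complex. A \textit{cut} of $L$ is a partition
$I\sqcup A\sqcup Z$ of its vertices with no edge between $I$ and $Z$. For
$u\in I\cup Z$, let $A_u$ be the set of neighbors of $u$ in $A$. For a
$k$-cycle $z$ of $L$, let $z^{\mathrm{out}}$ be the part of $z$ formed by the
simplices meeting $Z$. The \textit{section} of $z$ is
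$y=\partial z^{\mathrm{out}}$, a reduced $(k-1)$-cycle of $L_A$.

Let $G$ be a finite signed quotient of $W_{L_A}$. The \textit{unfolding}
$L^G$ is the flag complex with vertices
\[
[g,u]=(gG_{A_u},u)\qquad(g\in G,\ u\in I\cup Z)
\]
and with an edge $\{[g,u],[g,u']\}$ for each $g\in G$ and each edge
$\{u,u'\}$ of $L_{I\cup Z}$. It is the disjoint union of two subcomplexes
$I^G$ and $Z^G$. The group $G$ acts on $L^G$, and the rules $a\mapsto a$ for
$a\in A$ and $u\mapsto[1,u]$ for $u\notin A$ define a surjection
$W_L\to W_{L^G}\rtimes G$. Its restriction to the preimage $\Lambda$ of
$W_{L^G}$ is a surjective virtual map $\phi$ from $L$ to $L^G$.

For a set $T$ of vertices of $L$ and $g\in G$, put
\[
T^g=\{[gh,u]:h\in G_{T\cap A},\ u\in T\setminus A\}.
\]
The image of $(W_L)_T$ lies in $(W_{L^G})_{T^1}\rtimes G_{T\cap A}$.
Conjugating, we see that
\begin{equation}\label{parabolic}
\phi\bigl(\Lambda\cap w(W_L)_Tw^{-1}\bigr)
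\text{ is conjugate in $W_{L^G}$ into some }(W_{L^G})_{T^g}.
\end{equation}

\begin{lemma}\label{compare}
Write $\phi_!z=z_I+z_Z$ with $z_I\in H_k(I^G)$ and $z_Z\in H_k(Z^G)$. There
are a space $Y$, a class $\zeta\in H_k(Y)$, and maps
\[
\alpha:Y\to\UU(G,L_A),\qquad\beta:Y\to|Z^G|
\]
with $\alpha_*\zeta=y_G$ and $\beta_*\zeta=z_Z$. Moreover, for each $p\in Y$
there is $g\in G$ such that $\alpha(p)$ lies in the chamber of $g$, and
$\beta(p)$ lies in a simplex all of whose vertices have the form $[g,u]$.
\end{lemma}

\begin{proof}
Define $\beta_g:K(L)\to K(L^G)$ by placing the coordinate $t_u$ at $[g,u]$
for each $u\notin A$, and zero elsewhere. If $a\in A$ and $t_a=1$, then
$a\in A_u$ for all $u\notin A$ with $t_u>0$, so $\beta_{ga}(t)=\beta_g(t)$.
Hence $\beta_1$ extends to a map $\Sigma_L\to\Sigma_{L^G}$, equivariant for
$W_L\to W_{L^G}\rtimes G$. It follows that $\phi_!z$ is represented by the
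relative cycle $\sum_g\varepsilon(g)\beta_g(c(z))$.

Write $\partial c(z)=\sum_uc_u$, where $c_u$ consists of the faces with
$t_u=1$. In the boundary of this relative cycle, the terms $c_a$ with
$a\in A$ cancel in pairs. Thus $z_Z=\sum_g\varepsilon(g)\beta_g(c_Z)$, where
$c_Z=\sum_{u\in Z}c_u$.

Let $Y$ be $G\times K^Z$ modulo $(g,t)\sim(ga,t)$ for $a\in A$ with $t_a=1$.
Put $\alpha(g,t)=(g,t|_A)$ and $\beta(g,t)=\beta_g(t)$. Since
$K^I\cap K^Z=\emptyset$, the chain $\partial c_Z$ lies in $K^A$. So
$\zeta=\sum_g\varepsilon(g)gc_Z$ is a cycle, and $\beta_*\zeta=z_Z$. The map
$t\mapsto t|_A$ collapses the cubes of $c_Z$ that come from simplices with at
least two vertices in $Z$, and sends the sum of the others to $c(y)$. Hence
$\alpha_*\zeta=y_G$.
\end{proof}

The next proposition treats sections that survive in a suitable flag complex.
It combines the contraction argument of Gromov and Lawson \cite{GL} with the
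simplicial approximation used in \cite{Gai1}.

\begin{proposition}\label{flagcase}
Let $\FF$ be a flag complex on $A$ that contains $L_A$ and has every $A_u$
with $u\in Z$ as a face. Suppose that $y\neq0$ in $\tilde H_{k-1}(\FF)$. Then
for each flag triangulation $\Gamma$ of $S^k$ there is a virtual map $\psi$
from $L$ to $\Gamma$ with $\psi_!z\neq0$. It is finite on every set $T$ that
misses $I$ or $Z$ and has $T\cap A\in\FF$.
\end{proposition}

\begin{proof}
Let $K=K(\FF)$. The class of $c(y)$ in $H_k(K/\partial K)$ is nonzero. As $k$
is odd, a nonzero multiple of any class in $H^k(K/\partial K)$ is pulled back
from $S^k$ \cite{Serre}. So some map $f_1:K/\partial K\to|\Gamma|$ is nonzero
on $c(y)$. Extend $f_1$ by a constant to $\Sigma_\FF$.

For $R\geq1$, let $f_R$ be the composite of $f_1$ with the geodesic
contraction by the factor $1/R$ towards the point $0\in K$. This contraction
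is $(1/R)$-Lipschitz, because $\Sigma_\FF$ is CAT(0). The balls $B_2(g)$ have
uniformly bounded diameter, because faces of $\FF$ generate finite subgroups
of $W_\FF$. Thus we can fix $R$ so large that each barycentric coordinate of
$f_R$ varies by less than $1/(k+1)$ on each $B_2(g)$.

The homotopy from $f_1$ to $f_R$ is constant outside a compact set. Choose a
finite signed quotient $G$ of $W_\FF$ such that a large neighborhood of this
set embeds in $\UU(G,\FF)$. Transplanting the homotopy, we obtain a map
$f:\UU(G,\FF)\to|\Gamma|$ with the same bound on its variation, and with
$f_*y_G=(f_1)_*c(y)\neq0$. Since $G$ is also a quotient of $W_{L_A}$, we may
unfold $L$ along $G$.

For each vertex $x$ of $Z^G$, choose $g_x$ in its coset. Let $\lambda(x)$ be
a vertex of $\Gamma$ at which $f(g_x,0)$ has coordinate at least $1/(k+1)$.
Suppose that the coset of $x$ meets $gG_S$, with $S\in\FF$. Then
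$|g^{-1}g_x|\leq2$, and therefore
\begin{equation}\label{positive}
\text{the $\lambda(x)$-coordinate of $f$ is positive throughout $gK$.}
\end{equation}
In particular, for fixed $g$ and $S$, the labels of all such $x$ lie in one
simplex of $\Gamma$. Taking $S=\emptyset$ shows that $\lambda$ is simplicial
on $Z^G$, because $\Gamma$ is flag. Extend it by sending all of $I^G$ to one
vertex, and put $\psi=\lambda\phi$.

By \eqref{positive} and Lemma~\ref{compare}, the maps $\lambda\beta$ and
$f\alpha$ are linearly homotopic. Hence
$\psi_!z=\lambda_*z_Z=f_*y_G\neq0$. If $T$ misses $Z$, then $\lambda(T^g)$
has at most one element. If $T$ misses $I$ and $T\cap A\in\FF$, then
$\lambda(T^g)$ is a simplex, as we see by taking $S=T\cap A$. In both cases
\eqref{parabolic} shows that $\psi$ is finite on $T$.
\end{proof}

From now on we use the cut of $\Delta$ in which $I=\{v\}$ and $A$ is the set
of neighbors of the pointed ray $v$. The section $y$ of $[\Delta]$ is a
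fundamental cycle of the link $\Delta_A$. Let $C=\str(v)$, and let $\KK$ be
the complex of those subsets of $A$ that lie in a proper face of the convex
cone $C$. It need not be flag: if $C$ is a simplicial cone, its $d$ extreme
rays form a minimal non-face. The following lemma is our only use of
convexity.

\begin{lemma}\label{convexity}
The complex $\KK$ has the following properties.
\begin{enumerate}
\item[(a)] It contains $\Delta_A$, and $A_u\in\KK$ for every $u\in Z$.
\item[(b)] If $S,T\in\KK$ and each element of $S$ is adjacent in $\Delta$ to
each element of $T$, then $S\cup T\in\KK$.
\item[(c)] There are a class $\omega\in\tilde H^{k-1}(\KK)$ with
$\omega(y)\neq0$ and a non-face $A_0\subseteq A$ such that $\omega$ restricts
to zero on $\KK_{A\setminus\{a\}}$ for each $a\in A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a generator of each ray, and let $p_S$ be the sum of the generators in
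$S\subseteq A$. Then $S\in\KK$ if and only if $p_S\in\partial C$. Also,
$\partial C$ is the union of the cones of the link, so $\Delta_A\subseteq\KK$.
If $u\in Z$ and $A_u\neq\emptyset$, then $\str(u)$ is convex, so it contains
$p_{A_u}$. It misses the interior of $C$, and (a) follows.

For (b), let $\tau$ and $\tau'$ be the smallest cones containing $p_S$ and
$p_T$. Both belong to the link. For $t\in T$, the convex set $\str(t)$
contains $p_S$, hence $\tau$. So for every ray $u$ of $\tau$, the convex set
$\str(u)$ contains $T$, hence $p_T$, hence $\tau'$. As $\Delta$ is flag,
$\tau$ and $\tau'$ span a cone of the link. Thus $p_S+p_T\in\partial C$.

For (c), note that $C$ contains no line, so linear extension defines a map
$|\KK|\to\partial C\setminus\{0\}\simeq S^{k-1}$. It restricts to a homotopy
equivalence on the link. Let $\omega$ be the pullback of a generator, and let
$A_0$ be the set of extreme rays of $C$. For $a\in A_0$, the image of
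$\KK_{A\setminus\{a\}}$ misses the ray $a$, whose complement in
$\partial C\setminus\{0\}$ is contractible.
\end{proof}

By a \textit{$2$-quotient} we mean a signed quotient of $W_{\Delta_A}$ that
is a finite $2$-group. For the rest of this section, norms and balls are
taken with respect to $\KK$, and $\UU(G)$ stands for $\UU(G,\KK)$. The next
two lemmas are deduced from property (b) in the Appendix.

\begin{lemma}\label{far}
For every $r$ there are a $2$-quotient $G$ and an element $g\in G_{A_0}$ with
$|g|>r$.
\end{lemma}

\begin{lemma}\label{balls}
For every $r$ and every $2$-quotient $G$, there is a $2$-quotient $G'\to G$
such that the projection from $B_r(1)\subseteq\UU(G')$ to
$B_r(1)\subseteq\UU(G)$ is zero on reduced homology.
\end{lemma}

Let $\mathcal R(G)\supseteq\UU(G)$ be the simplicial complex whose faces are
the sets of vertices of $\UU(G)$ contained in some ball $B_2(g)$.

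\begin{lemma}\label{straighten}
Put $\kappa=5k+12$. For every $2$-quotient $G$ there are a $2$-quotient
$G'\to G$, written $g\mapsto\bar g$, and a chain map $\Theta$ from the
$(k+1)$-skeleton of $\mathcal R(G')$ to $\UU(G)$, such that
\begin{enumerate}
\item[$\bullet$] $\Theta$ agrees with the projection on simplices of
$\UU(G')$, and
\item[$\bullet$] $\Theta(\tau)$ is supported in $B_\kappa(\bar g)$ whenever
$\tau\subseteq B_2(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_i=5i+2$. Working backwards from $G$, choose $2$-quotients
\[
G'=G_0\to G_1\to\cdots\to G_{k+1}=G
\]
such that $G_{i-1}\to G_i$ satisfies Lemma~\ref{balls} for the radius $r_i$.
For each simplex $\tau$ of $\mathcal R(G')$ choose $g_\tau$ with
$\tau\subseteq B_2(g_\tau)$. If $\tau$ is a simplex of $\UU(G')$, arrange
that it lies in the chamber of $g_\tau$. Note that $|g^{-1}h|\leq5$ whenever
$B_2(g)$ and $B_2(h)$ meet.

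We construct chain maps $\Theta_i$ from the $i$-skeleton to $\UU(G_i)$ that
agree with the projection on $\UU(G')$ and carry each $j$-simplex $\tau$ into
the ball of radius $r_j$ about the image of $g_\tau$. Let $\Theta_0$ be the
identity. In dimensions below $i$, let $\Theta_i$ be the projection of
$\Theta_{i-1}$. If $\tau$ is an $i$-simplex not in $\UU(G')$, then
$\Theta_{i-1}(\partial\tau)$ is a reduced cycle in the ball of radius $r_i$
about the image of $g_\tau$. Its projection bounds in the corresponding ball
of $\UU(G_i)$, and we let $\Theta_i(\tau)$ be a bounding chain there. Then
$\Theta=\Theta_{k+1}$ is as required, since $\kappa=r_{k+1}+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
By Lemma~\ref{far}, choose a $2$-quotient $G$ and $g_*\in G_{A_0}$ with
$|g_*|>2\kappa+1$. Take $G'$ and $\Theta$ from Lemma~\ref{straighten}. Let
$L=\Delta^{G'}$ be the unfolding, with virtual map $\phi$. Here $I^{G'}$ is a
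single point, so $\phi_![\Delta]$ is represented by a cycle $z$ of $Z^{G'}$.
We will find a cut of $L$ to which Proposition~\ref{flagcase} applies.

\smallskip\noindent\textit{Step 1: a cocycle that can be moved.}
Let $K=K(\KK)$, and view $\omega$ as a class in $H^k(K,\partial K)$. For
$g\in G$, let $\omega_g\in H^k(\UU(G))$ be its pullback under the map that
collapses everything outside $g(K\setminus\partial K)$. It vanishes on cycles
supported in the chambers other than $gK$.

Let $a\in A_0$. The chambers $gK$ and $gaK$ meet the other chambers only in
their copies of $K^{A\setminus\{a\}}$. So $\omega_g+\omega_{ga}$ is pulled
back from the image of $\omega$ in $H^k(K,K^{A\setminus\{a\}})$, which is
zero by Lemma~\ref{convexity}(c). Consequently
\begin{equation}\label{move}
\omega_1=\pm\omega_{g_*}.
\end{equation}

\smallskip\noindent\textit{Step 2: the cut.}
Say that two vertices of $Z^{G'}$ \textit{touch} if their cosets meet.
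Adjacent vertices touch, and each vertex touches itself. The \textit{height}
of a vertex is the minimum of $|\bar g|$ over its coset. Since $A_u\in\KK$
for $u\in Z$, the heights of touching vertices differ by at most $1$. Hence
$L$ has the cut
\[
I_1=I^{G'}\cup\{\text{height}\leq\kappa\},\quad
A_1=\{\text{height}=\kappa+1\},\quad
Z_1=\{\text{height}\geq\kappa+2\}.
\]
Let $\FF$ be the flag complex on $A_1$ in which two vertices are adjacent if
some vertex of $Z^{G'}$ touches both. It contains $L_{A_1}$, and the
neighbors in $A_1$ of any vertex of $Z_1$ form a face of it.

\smallskip\noindent\textit{Step 3: the section of $z$ is nonzero in $\FF$.}
Send each vertex $[g,u]$ of $Z^{G'}$ to the vertex $q[g,u]=(gG'_{A_u},A_u)$
of $\UU(G')$. Let $\tau$ be a simplex of $Z^{G'}$ or of $\FF$, and let $g$
belong to the coset of one of its vertices. Then the coset of every vertex of
$\tau$ contains an element $h$ with $|g^{-1}h|\leq2$. So $q$ is a simplicial
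map from $Z^{G'}\cup\FF$ to $\mathcal R(G')$, and for $k$-simplices $\tau$,
\begin{equation}\label{support}
\Theta q(\tau)\text{ is supported in }B_\kappa(\bar g).
\end{equation}
By Lemma~\ref{compare}, the maps $q\beta$ and $\alpha$ are linearly homotopic
in $\mathcal R(G')$. Thus $q(z)$ is homologous there to $y_{G'}$, and
\begin{equation}\label{nonzero}
\omega_1(\Theta q(z))=\frac{|G'|}{|G|}\,\omega(y)\neq0 .
\end{equation}

Suppose that $\partial z^{\mathrm{out}}=\partial b$ for a chain $b$ of $\FF$,
where $z^{\mathrm{out}}$ refers to the new cut. Then $z$ is the sum of the
cycles $z'=z-z^{\mathrm{out}}+b$ and $z''=z^{\mathrm{out}}-b$. The vertices
of $z''$ have height at least $\kappa+1$. By \eqref{support}, $\Theta q(z'')$
is supported in chambers $hK$ with $|h|\geq1$, so $\omega_1$ vanishes on it.
The vertices of $z'$ have height at most $\kappa+1$, so $\Theta q(z')$ is
supported in chambers $hK$ with $|h|\leq2\kappa+1$. Hence $\omega_{g_*}$
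vanishes on it, and by \eqref{move} so does $\omega_1$. This contradicts
\eqref{nonzero}.

\smallskip\noindent\textit{Step 4: conclusion.}
Proposition~\ref{flagcase} now gives a virtual map $\psi'$ from $L$ to
$\Gamma$ with $\psi'_!z\neq0$. Then $\psi=\psi'\phi$ satisfies
$\psi_![\Delta]\neq0$. For each $g\in G'$, the vertices of
$Z^g=\{[g,u]:u\in Z\}$ all touch one another. So $Z^g$ misses $I_1$ or $Z_1$,
and $Z^g\cap A_1\in\FF$. Thus $\psi'$ is finite on every $Z^g$, and by
\eqref{parabolic}, $\psi$ is finite on $Z$.
\end{proof}

\begin{remark}
The proof shows that Theorem~\ref{main} holds for every flag PL sphere of odd
dimension, if a vertex is called pointed whenever its set of neighbors
carries a complex $\KK$ with the properties listed in Lemma~\ref{convexity}.
\end{remark}

\section{Examples}\label{examples}

We begin by showing that Corollary~\ref{polytopes}(i) is sharp for $d=4$,
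even under the full hypothesis of \eqref{LRbound}.

\begin{proposition}
There is a simple $4$-polytope $P$ with $15$ facets whose normal fan is
locally pointed convex and which has $\sigma(P)=1$.
\end{proposition}

\begin{proof}
Work in $\R^5/\R(1,1,1,1,1)$, and write $e_{ij}=e_i+e_j$. The convex hull of
the ten points $e_{ij}$ is a hypersimplex, whose facets are five tetrahedra
and five octahedra. The rays through the centers of the octahedra are spanned
by the vectors $-e_l$. Stellar subdivision of the face fan at these five rays
gives a polytopal simplicial fan. It has $15$, $60$, $90$ and $45$ cones of
dimensions $1$, $2$, $3$ and $4$, so
\[
\sigma=16-120+240-180+45=1.
\]

For each cone of codimension one, a positive combination of the two opposite
rays is a linear combination of the rays of that cone. The fan is locally
convex exactly when all of the latter coefficients are non-negative. Up to
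symmetry the relations are
\begin{gather*}
e_{13}+e_{24}=(-e_5),\qquad 2e_{15}+3(-e_5)=e_{12}+e_{13}+e_{14},\\
2(-e_4)+2(-e_5)=e_{12}+e_{13}+e_{23},
\end{gather*}
so the fan is locally convex. In the quotient metric, adjacent generators
have inner product $\frac15$ or $\frac25$. Hence no star contains a line.
\end{proof}

The five rays $-e_l$ in this example are pairwise non-adjacent. So the
distance $4$ in the definition of $\nu$ cannot be lowered to $2$.

Next take the $r$th edgewise subdivision of the boundary of the
$d$-dimensional cross-polytope, and let $\Delta_r$ be the fan over it. This
fan is flag, and has $2^dr^{d-1}$ maximal cones. Inside each facet of the
cross-polytope, the subdivision is cut out by an affine Coxeter arrangement
of type $\tilde A_{d-1}$, whose vertex stars are convex polytopes. So all
rays that are more than a bounded number of steps from the boundaries of the
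facets are pointed. Degrees in the graph are bounded in terms of $d$. For
large $r$, Theorem~\ref{main} and the trivial bound $|\sigma|\leq\sum h_i$
give
\[
c_d\,r^{d-1}\leq\nu(\Delta_r)\leq(-1)^n\sigma(\Delta_r)\leq2^dr^{d-1}
\]
with $c_d>0$. Thus the theorem gives the true order of growth on this family.

\section{Relation to the bounds of Leung and Reiner}\label{relation}

The proof of \eqref{LRbound} starts from \cite[Lemma 3.1]{LR}, which
expresses $\sigma$ through intersection numbers of the toric divisors $D_i$.
For $d=2$ it reads $\sigma=\frac13\sum D_i^2$. On a singular variety this
omits contributions from the singular points. For example, take the fan with
rays $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$, and the lattice
$\Z^2+\Z(\frac13,-\frac13)$. The six vectors are primitive and each maximal
cone has index $3$, so $D_i^2=-\frac13$. The formula gives $-\frac23$,
whereas $\sigma=-2$.

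For smooth $X_\Delta$ the formula is valid; see also \cite{BR}. In that case
the argument of \cite{LR} yields Corollary~\ref{polytopes}(i), and the bound
$(-1)^n\sigma\geq b_nf_{d-1}$ for locally pointed convex fans. Here $b_n$ is
the coefficient of $x^{2n}$ in $1-x\cot x$, so that $b_1=\frac13$. Locally
convex fans of signature zero are studied from the point of view of
\cite{LR} by Park \cite{Park}. Corollary~\ref{polytopes}(i) extends strict
positivity to all singular and irrational polytopes. By integrality it also
proves \eqref{LRbound} whenever $f_{d-1}(P)\leq3m(P)^{d-1}$.

The third bound in \cite[Theorem 1.2]{LR} assumes that $\Delta$ is
\textit{locally strongly convex}: every star is a pointed convex cone, and
every cone of the link is one of its faces. For $d\geq4$, counting suffices
to remove the lattice. The hypothesis forces every two-dimensional face of
$P$ to have at least five sides, which is impossible for $d\geq5$
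\cite{Kalai}. For $d=4$ it gives each facet at least twelve two-dimensional
faces, so $f_2\geq6f_3$ and
\[
\sigma(P)=f_2-5f_3+16\geq\tfrac16f_2+16 .
\]
This exceeds the bound $(f_3/45+f_2/9)/m(P)^3$ of \cite{LR}, and is an
equality for the $120$-cell.

One natural question remains open. Is there a constant $c_d>0$ such that
$(-1)^n\sigma(P)\geq c_df_{d-1}(P)$ whenever the normal fan is locally
pointed convex? Our method does not decide this, because $\nu$ may be small
when facets have many neighbors. For the same reason, it does not recover
\eqref{LRbound} in every rational case.

\section{Appendix: balls in finite $2$-quotients}

Here we prove Lemmas~\ref{far} and \ref{balls}. Write $W$ for $W_{\Delta_A}$.
We use a mod $2$ version of the Magnus expansion (compare \cite{DK}), and a
filtration by descent sets modeled on Davis's proof that the basic
construction is acyclic \cite[Chapter 8]{Davis}.

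Recall that a word in $A$ is reduced unless commutations bring two equal
letters together, and that reduced words for the same element differ by
commutations. Let $\Des(w)$ be the set of letters in which a reduced word for
$w$ can end. An \textit{ideal} is a subset of $W$ that is closed downwards in
the Bruhat order. By cancellation, each element of $W_{S_1}\cdots W_{S_r}$
has a reduced word $w_1\cdots w_r$ in which $w_i$ is a word in $S_i$. In
particular, such products are ideals.

In the group algebra $\Ft W$ put $x_a=1+a$. These elements have square zero,
and commute for adjacent letters. So the product along a non-reduced word is
zero, while the product $x_w$ along a reduced word depends only on $w$. The
$x_w$ form a basis. Define functions $c_w:W\to\Ft$ by
\[
g=\sum_wc_w(g)\,x_w .
\]
Then $c_w(w)=1$, and $c_w(g)=0$ unless $w\leq g$. Hence, on an ideal $J$, the
$c_w$ with $w\notin J$ vanish and those with $w\in J$ are linearly
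independent.

Call a function on $W$ \textit{tame} if it factors through a $2$-quotient.

\begin{lemma}\label{magnus}
The tame functions $W\to\Ft$ are the finite sums of distinct $c_w$. Such a
sum is right $W_T$-invariant if and only if $\Des(w)\cap T=\emptyset$ for
each of its terms.
\end{lemma}

\begin{proof}
The $l$th power $\mathfrak m^l$ of the augmentation ideal is spanned by the
$x_w$ of length at least $l$. Modulo $\mathfrak m^l$, the image of $W$ is a
finite $2$-group, which is signed for $l\geq2$. Conversely, the augmentation
ideal of a finite $2$-group over $\Ft$ is nilpotent. So $f$ is tame exactly
when its linear extension kills some $\mathfrak m^l$, and then
$f=\sum f(x_w)c_w$. Right invariance under $a$ means that $f$ kills
$\Ft W\,x_a$, which is spanned by the $x_w$ with $a\in\Des(w)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{far}]
We may assume $r\geq1$. Let $S\subseteq A_0$ be a minimal non-face of $\KK$.
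It has at least two elements, and by Lemma~\ref{convexity}(b) the graph of
its non-commuting pairs is connected. Take a closed walk in this graph that
visits all of $S$, and let $g$ be spelled by $r$ repetitions of the walk. No
two consecutive letters commute, so this is the only reduced word for $g$. If
it is cut into $r$ pieces, one piece contains a whole repetition, and its
letters do not form a face. Thus $g$ lies outside the ideal
$J=\{w:|w|\leq r\}$. The tame function $c_g$ equals $1$ at $g$ and vanishes
on $J$, so any $2$-quotient through which it factors will do.
\end{proof}

\begin{lemma}\label{layers}
There are ideals
$\{1\}=J_0\subseteq J_1\subseteq\cdots\subseteq J_N=\{w:|w|\leq r\}$ such
that, for each $j\geq1$, a single face of $\KK$ contains $\Des(w)$ for all
$w\in J_j\setminus J_{j-1}$.
\end{lemma}

\begin{proof}
Number the sequences $(S_1,\ldots,S_r)\in\KK^r$ from $0$ to $N$, so that
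$\sum|S_i|$ is non-decreasing. Let $J_j$ be the union of the products
$W_{S_1}\cdots W_{S_r}$ for the sequences up to the $j$th. For the $j$th
sequence, let $S_i^*$ consist of the elements of $S_i$ that are adjacent in
$\Delta$ to every element of $S_{i+1}\cup\cdots\cup S_r$. Elements of
different sets $S_i^*$ are adjacent, so $S=\bigcup S_i^*$ is a face by
Lemma~\ref{convexity}(b).

Let $w\in J_j\setminus J_{j-1}$, with reduced word $w_1\cdots w_r$ as above.
Each $w_i$ uses every letter of $S_i$, since otherwise $w$ would lie in an
earlier product. If $a\in\Des(w)$, the last occurrence of $a$ commutes with
all later letters. Hence $a\in S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{balls}]
For an ideal $J$ and $T\in\KK$, let $\Phi(J,T)$ be the space of restrictions
to $J$ of tame, right $W_T$-invariant functions $W\to\Q$. A simplex of
$\UU(G)$ is given by a chain $T_0\subsetneq\cdots\subsetneq T_i$ in $\KK$ and
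a coset of $G_{T_0}$. So the direct limit, over all $2$-quotients $G$, of the
simplicial cochain complexes of $\bigcup_{g\in J}gK\subseteq\UU(G)$ is
\[
C^i(J)=\bigoplus_{T_0\subsetneq\cdots\subsetneq T_i}\Phi(J,T_0).
\]
We claim that $C^*(J_N)$ has the cohomology of a point. Granting this, every
reduced cohomology class of $B_r(1)\subseteq\UU(G)$ dies in some finer
$2$-quotient. As the cohomology is finite-dimensional, one $G'$ kills all of
it, and the lemma follows by duality.

The complex $C^*(J_0)$ is that of the cone $K$, and the restriction maps
$C^*(J_j)\to C^*(J_{j-1})$ are surjective. So it suffices to show that their
kernels are acyclic. Fix $j$, let $S$ be the face given by
Lemma~\ref{layers}, and let $\Psi(T)$ be the kernel of
$\Phi(J_j,T)\to\Phi(J_{j-1},T)$. We first show that
\begin{equation}\label{kernel}
\Psi(T)=\Psi(T\cap S)\quad\text{for all }T\in\KK,\qquad\Psi(S)=0 .
\end{equation}

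The inclusion $\Psi(T)\subseteq\Psi(T\cap S)$ is clear. By passing to nonzero
level sets, we see that $\Psi(T\cap S)$ is spanned by restrictions of tame,
$W_{T\cap S}$-invariant functions $f$ that take only the values $0$ and $1$
and vanish on $J_{j-1}$. Read modulo $2$, such an $f$ is a sum of functions
$c_w$ with $\Des(w)\cap T\cap S=\emptyset$, by Lemma~\ref{magnus}. No term
has $w\in J_{j-1}$, and discarding the terms with $w\notin J_j$ does not
change $f$ on $J_j$. The remaining terms have
$\emptyset\neq\Des(w)\subseteq S$. Their sum is therefore $W_T$-invariant,
and it is empty if $T=S$. Reading this sum as a rational function with values
$0$ and $1$ proves \eqref{kernel}.

The kernel complex assigns $\Psi(T_0)$ to a chain beginning with $T_0$.
Consider three order-preserving self-maps of the poset $\KK$: the identity,
the map $\pi(T)=T\cap S$, and the constant map with value $S$. If $\theta$ is
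the first or the third, then $\pi\leq\theta$. Extend cochains by zero to
chains with repetitions. The prism operator
\[
(Hf)(T_0,\ldots,T_i)=\sum_{l=0}^i(-1)^l
f(\pi T_0,\ldots,\pi T_l,\theta T_l,\ldots,\theta T_i)
\]
takes values in $\Psi(\pi T_0)=\Psi(T_0)$, so it is a homotopy between
$\pi^*$ and $\theta^*$ on the kernel complex. The constant map induces zero,
because $\Psi(S)=0$. Hence the identity is null-homotopic, and the kernel is
acyclic.
\end{proof}

\end{document}
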